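# A short proof that matroids of small branch-width and large branch-depth contain large fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gollin, Hendrey, Mayhew and Oum proved that a matroid with branch-width at most $w$ and no $M(F_n)$-minor has branch-depth less than $3(3w)^{2n}$. We give a short proof from the basic properties of rank, duality and minors. It yields more: such a matroid has a decomposition of width less than $w$ and radius less than $3\binom{w+2n-2}{w}$.

## 1. Introduction

All matroids are finite, and we follow the notation of Oxley [7]. The connectivity function of a matroid $M$ on $E$ is
$$\lambda_M(X)=r_M(X)+r_M(E-X)-r(M)=r_M(X)+r_{M^*}(X)-|X|.$$

Suppose that $|E|\ge2$. The *branch-width* of $M$ is at most $w$ if there is a tree with leaf set $E$ and all degrees $1$ or $3$, in which the set $X$ of leaves on either side of any edge satisfies $\lambda_M(X)<w$.

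A *decomposition* of $M$ is a tree with leaf set $E$ and at least one internal node. Deleting an internal node partitions $E$. The *width* of the decomposition is the maximum of $\lambda_M(X)$, taken over all internal nodes and all unions $X$ of parts at that node. The *branch-depth* of $M$ is the least $d$ such that $M$ has a decomposition whose width and radius are both at most $d$. If $|E|\le1$, the branch-depth is $0$.

The *fan* $F_n$ is a path on $n$ vertices together with a vertex adjacent to all of them.

### Previous results

DeVos, Kwon and Oum [2] introduced branch-depth. They conjectured that every matroid of sufficiently large branch-depth has $M(F_n)$ or $U_{n,2n}$ as a minor. Kwon, McCarty, Oum and Wollan [5] proved this for binary matroids. The binary case also follows from later work of Ahn, Hendrey, Kwon and Oum [1], which builds on a theorem of Mählmann [6]. For arbitrary matroids, the best result I know is the following, and I know of no proof other than the original one.

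**Theorem 1** (Gollin, Hendrey, Mayhew and Oum [4, Theorem 1.2]). *For positive integers $n$ and $w$, every matroid of branch-depth at least $3(3w)^{2n}$ has a minor isomorphic to $M(F_n)$ or has branch-width more than $w$.*

### What is new

We give a simpler proof, which establishes a stronger statement.

**Theorem 2.** *Let $n$ and $w$ be positive integers. Let $M$ be a matroid with at least two elements, branch-width at most $w$, and no minor isomorphic to $M(F_n)$. Then $M$ has a decomposition of width less than $w$ and radius less than*
$$3\binom{w+2n-2}{w}.$$

Since $\binom{w+a}{w}=\prod_{i=1}^{a}(1+w/i)\le (w+1)^a$, both the width and the radius are less than $3(3w)^{2n}$. So Theorem 2 implies Theorem 1.

For fixed $w$, the new bound is polynomial in $n$ rather than exponential. The width is also the least possible when $w$ equals the branch-width. Indeed, any decomposition of width less than $w'$ certifies branch-width at most $w'$, after splitting its nodes of large degree and suppressing those of degree $2$.

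As in [4, 5], we grow an induced path in a fundamental graph while keeping a set of large depth attached to its end. To add one vertex to the path, the proof in [4] constructs $3w-2$ nested configurations of this kind, called lollipops. It displays them all with one basis, separates many of their attachment vertices from a deep set, and finds a circuit among those vertices. Two ideas replace that construction.

1. **We measure depth in the original matroid, with the width held fixed.** One short lemma then provides everything we need about depth.
2. **We use a single path, and a failure to extend it also counts as progress.** If the path cannot be extended, then removing its last vertex lowers the connectivity of every remaining deep set. This gives a double induction like that of Erdős and Szekeres [3].

The proof needs no twisted matroids, matching theorems or balanced separations. Section 2 contains standard facts, with proofs. Versions of Lemmas 3 and 4 also appear in [4]. The new argument is in Sections 3 and 4.

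## 2. Standard facts

We write $X+x$ for $X\cup\{x\}$. Let $B$ be a basis of a matroid $N$. The *fundamental graph* $G(N,B)$ is the bipartite graph on $E(N)$ in which $b\in B$ and $e\notin B$ are adjacent when $B-b+e$ is a basis.

**(G1)** We have $G(N^*,E(N)-B)=G(N,B)$. A vertex $x$ together with its neighbours forms the unique circuit in $B+x$ if $x\notin B$, and the unique cocircuit in $(E(N)-B)+x$ if $x\in B$.

**(G2)** The graph $G(N,B)$ and the matroid $N$ have the same components. Indeed, $\lambda_N(S)=0$ exactly when $B\cap S$ spans $S$ and $B-S$ spans $E(N)-S$, that is, when no edge leaves $S$.

**(G3)** For $X\subseteq E(N)$, put $N_B[X]=(N/(B-X))|X$. A set $A\subseteq X$ is a basis of this minor exactly when $A\cup(B-X)$ is a basis of $N$. Hence $B\cap X$ is a basis of $N_B[X]$, and its fundamental graph is the subgraph of $G(N,B)$ induced on $X$.

**Lemma 3.** *If $G(N,B)$ has an induced path on $2n$ vertices, then $N$ has a minor isomorphic to $M(F_n)$.*

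*Proof.* Discard the end of the path that is not in $B$. This leaves an induced path $v_1\dots v_{2n-1}$ with $v_i\in B$ exactly for odd $i$. Put $N_i=N_B[\{v_1,\dots,v_i\}]$. Then $N_1$ is a single coloop. By (G1) and (G3), $N_i$ arises from $N_{i-1}$ by adding $v_i$ in parallel with $v_{i-1}$ if $i$ is even, and in series with $v_{i-1}$ if $i$ is odd. The same operations build $F_n$ from one spoke: repeatedly double the last spoke, and subdivide the copy into a path edge and a new spoke. So $N_{2n-1}\cong M(F_n)$. ∎

**Lemma 4.** *If $N$ is a minor of a matroid $M$ and $S\subseteq E(N)$, then*
$$0\le\lambda_M(S)-\lambda_N(S)\le\lambda_M(E(N)).$$

*Proof.* Write $N=M/I\backslash J$. By submodularity,
$$r_M(S)-r_N(S)=r_M(I)-\bigl(r_M(S\cup I)-r_M(S)\bigr)$$
is nondecreasing in $S$. Dually, so is $r_{M^*}(S)-r_{N^*}(S)$. Their sum is $\lambda_M(S)-\lambda_N(S)$, which therefore lies between its values at $S=\emptyset$ and at $S=E(N)$. ∎

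## 3. Deep sets

Fix a matroid $M$ on $E$ and a positive integer $w$.

Let $X\subseteq E$ be nonempty, and consider a rooted tree whose leaves (childless nodes) are the elements of $X$. The tree *displays* $X$ itself and, for every set of nodes with a common parent, the set of leaves at or below those nodes. Call the tree *narrow* if $\lambda_M(Y)<w$ for every displayed set $Y$.

Let $h(X)$ be the least height, counted in edges, of a narrow tree for $X$. Put $h(X)=\infty$ if there is none. If a narrow tree of least height has more than one node, then its root has at least two children, since otherwise the root could be deleted.

Call $X$ **$t$-deep** if $t\le h(X)<\infty$. This notion always refers to $M$, even when we work in a minor, and it is the same for $M$ and $M^*$. Every $t$-deep set $X$ satisfies $\lambda_M(X)<w$.

**Lemma 5.** *Let $t\ge0$, and let $X$ be $(t+1)$-deep. Then:*

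*(a) some proper subset of $X$ is $t$-deep;*

*(b) every minor $N$ of $M$ with ground set $X$ has a $t$-deep component.*

*Proof.* Suppose that $X$ is partitioned so that every part has a narrow tree and every union $S$ of parts has $\lambda_M(S)<w$. Then some part is $t$-deep. Otherwise, joining least-height narrow trees for the parts under a new root would give $h(X)\le t$.

Let $T$ be a narrow tree for $X$ of least height. For (a), apply this observation to the partition given by the children of the root of $T$.

For (b), apply it to the components of $N$. To check the hypotheses, let $S$ be a nonempty union of components, and let $Y$ be displayed by $T$. Since $\lambda_{N|Y}(Y\cap S)=0$, Lemma 4 applied to the minor $N|Y$ gives
$$\lambda_M(Y\cap S)\le\lambda_M(Y)<w.$$
So the subtree of $T$ formed by the paths from the root to $S$ is a narrow tree for $S$. In particular, $\lambda_M(S)<w$. ∎

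## 4. The induction

For integers $a,k\ge0$, put $f(a,k)=3\binom{a+k}{k}-1$. Then $f(0,k)=f(a,0)=2$, and
$$f(a,k)=f(a-1,k)+f(a,k-1)+1\qquad(a,k\ge1).$$

**Proposition 6.** *Let $a,k,t\ge0$ be integers, and let $N$ be a minor of $M$ such that*

*(i) $E(N)$ is $(t+f(a,k))$-deep, and*

*(ii) $\lambda_N(X)<k$ for every $t$-deep set $X\subseteq E(N)$.*

*Then some connected minor of $N$ has a fundamental graph in which some vertex is at distance more than $a$ from some $t$-deep set of vertices.*

*Proof.* We use induction on $a+k$, for all $t$ and $N$ at once. The case $k=0$ is vacuous, because (ii) fails for $X=E(N)$.

If $a=0$, Lemma 5 gives a $(t+1)$-deep component $C$ of $N$ and a $t$-deep set $X\subsetneq C$. Take any fundamental graph of $N|C$ and any vertex of $C-X$.

Now let $a,k\ge1$, and put $s=t+f(a,k-1)$. We have $s+1+f(a-1,k)=t+f(a,k)$, and every $(s+1)$-deep set is $t$-deep. So the induction hypothesis applies to $N$ with $(a-1,k,s+1)$ in place of $(a,k,t)$. It gives a connected minor $L$ of $N$, a fundamental graph $G=G(L,B)$, and a vertex $p$ at distance at least $a$ from an $(s+1)$-deep set $Y$.

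By Lemma 5(b), $L_B[Y]$ has an $s$-deep component $C$. By (G2) and (G3), $G[C]$ is connected. Take a shortest path from $p$ to $C$ in $G$. Let $P$ be the set of its vertices outside $C$, and let $z$ be the last of these. Then $|P|\ge a$, the graph $G[P]$ is a path from $p$ to $z$, and $z$ is the only vertex of $P$ with a neighbour in $C$.

Replacing $L$ by its connected minor $L_B[P\cup C]$, and restricting $B$ and $G$ accordingly, we may assume that $E(L)=P\cup C$. The proposition is unchanged when all matroids are dualised, so we may also assume that $z\notin B$. Put
$$K=L_B[C+z].$$
As $B\cap C$ is a basis of $K$, the set $C$ spans $K$.

**Case 1: $z\in\operatorname{cl}_K(C-X)$ for some $t$-deep set $X\subseteq C$.**

Extend a basis of $K|(C-X)$ to a basis $A\subseteq C$ of $K$. The unique circuit of $K$ in $A+z$ then avoids $X$. By (G3), $B'=A\cup(B-C)$ is a basis of $L$, and $L_{B'}[C+z]=K$. Hence $z$ has no neighbour in $X$ in the graph $G'=G(L,B')$.

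Every $x\in P-z$ has the same neighbours in $G'$ as in $G$. Indeed, the circuit or cocircuit that (G1) assigns to $x$ in $G$ lies inside $P$, where $B$ and $B'$ agree.

Thus every path from $p$ to $X$ in $G'$ first follows $P$ to $z$, and then uses at least two more edges. Its length is at least $|P|+1>a$, as required.

**Case 2: $z\notin\operatorname{cl}_K(C-X)$ for every $t$-deep set $X\subseteq C$.**

For every such $X$ we have $r_K((C-X)+z)=r_K(C-X)+1$. Since $C$ spans $K$, Lemma 4 and (ii) give
$$\lambda_{K|C}(X)=\lambda_K(X)-1\le\lambda_N(X)-1<k-1 .$$
Moreover, $C$ is $s$-deep, and $s=t+f(a,k-1)$. So the induction hypothesis applies to $K|C$ with parameters $(a,k-1,t)$. As $K|C$ is a minor of $N$, this completes the proof. ∎

**Proof of Theorem 2.** Take a tree certifying that $M$ has branch-width at most $w$. Subdivide one edge and make the new node the root. Every displayed set is $\emptyset$, $E$, or the set of leaves on one side of an edge. So this tree is narrow, and $h(E)<\infty$.

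Suppose that $h(E)\ge f(2n-2,w)$. Then Proposition 6 applies with $N=M$ and $(a,k,t)=(2n-2,w,0)$. It gives a connected fundamental graph of a minor of $M$ with two vertices at distance at least $2n-1$. A shortest path between them is induced and has at least $2n$ vertices. By Lemma 3, $M$ has a minor isomorphic to $M(F_n)$, a contradiction.

Hence $h(E)<3\binom{w+2n-2}{w}$. Take a narrow tree for $E$ of height $h(E)$. Its root has at least two children, so it is a decomposition of $M$, of radius at most $h(E)$. At each internal node, every union of parts is a displayed set or the complement of one. The width is therefore less than $w$. ∎
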